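\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\nn}{\mathbf n}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\title[Non elliptic Schr\"odinger equations without a commuting Laplacian]
{Strichartz estimates for non elliptic Schr\"odinger equations without a commuting Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

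\begin{abstract}
We study Strichartz estimates on compact manifolds with an indefinite or degenerate metric. On a Lorentzian two-torus we prove them, with a loss of $1/p$ derivatives, for every essentially self-adjoint d'Alembertian whose null foliations do not have a Liouville rotation number. For every Liouville number we give a counterexample. This settles how far the commutation hypothesis can be removed from the two-dimensional theorem of Mizutani and Tzvetkov, in terms of the rotation numbers. In any dimension we extend their estimate to all ranks $m\ge1$ under an energy estimate. We show that this hypothesis cannot be dropped and that the loss is optimal.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq}
(i\partial_t-P)u=0,\quad u|_{t=0}=u_0,\qquad P=-\rho^{-1}\partial_ja^{jk}\rho\,\partial_k,
\end{equation}
on a closed $n$-dimensional manifold $M$. The cometric $a=(a^{jk})$ may be indefinite, and it may be degenerate. We ask when
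\begin{equation}\label{str}
\norm{e^{-itP}u_0}_{L^p([0,1];L^q(M))}\le C\norm{u_0}_{H^{\gamma/p}(M)},\qquad \gamma=\frac{2n}m-1,
\end{equation}
where $m$ is a lower bound for the rank of $a$ and $\frac2p+\frac mq=\frac m2$.

For Riemannian metrics, \eqref{str} is due to Burq, G\'erard and Tzvetkov \cite{BGT}. Salort \cite{Salort} treated degenerate metrics on $\R^n$, with an additional $\ep$-loss, assuming that $e^{-itP}$ is bounded on Sobolev spaces. For $\partial_x^2-\partial_y^2$ on the square torus, \eqref{str} holds and is sharp by Godet--Tzvetkov \cite{GT} and Wang \cite{Wang}. See \cite{LZ} for recent results on flat tori of higher dimension.

Mizutani and Tzvetkov \cite[Theorem 2.1]{MT} state \eqref{str} for every essentially self-adjoint $P$ when $m\ge3$. For $m=2$ they require that $P$ commute with a Riemannian Laplacian, and $m=1$ is not covered. Their argument for $m\ge3$ rests on an energy estimate, \cite[Lemma 3.3]{MT}, which Taira \cite{Taira} points out is an additional assumption. We shall see that without it the statement is false. The real difficulty is therefore to control the transfer of mass to high frequencies, since the level sets of $a(x,\xi)$ are not compact. The only sufficient condition we know of on compact manifolds is the existence of an elliptic conserved quantity (compare \cite[Assumption C]{Taira}).

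We show that on Lorentzian surfaces no such quantity is needed. Here is the model case.

\begin{theorem}\label{thm0}
Let $M=\R^2/\Gamma$, where $\Gamma$ is any lattice, and let $w$ be any smooth positive function on $M$. The solutions of $i\partial_tu+w^{-1}(\partial_x^2-\partial_y^2)u=0$ satisfy
$$
\sup_{|t|\le1}\norm{u(t)}_{H^s}\le C_s\norm{u_0}_{H^s},\qquad
\norm{u}_{L^p([0,1];L^q)}\le C_p\norm{u_0}_{H^{1/p}}
$$
for all $s\in\R$, $p>2$ and $\frac1p+\frac1q=\frac12$.
\end{theorem}

The geodesic flow here need not be integrable. However, a geodesic can only reach high frequency by approaching a null direction, and near such a direction the flow has a small twist. We construct KAM tori at every dyadic distance from the light cone, with uniform bounds, and quantize them into barriers for the Schr\"odinger flow. Theorem \ref{thm0} then leads to a result for general Lorentzian tori, with an arithmetic condition that is necessary and sufficient.

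Section \ref{sec2} contains the statements. The estimate in general dimension is proved in Section \ref{sec3}, and Lorentzian tori are treated in Section \ref{sec4}. Section \ref{sec5} shows that the hypotheses and the loss are optimal.

\section{Main results}\label{sec2}
Let $M$ be closed and connected, with a smooth positive density $d\mu=\rho\,dx$. We write $a(x,\xi)=a^{jk}(x)\xi_j\xi_k$ and $D=-i\partial$. As in \cite{MT}, the hypotheses are:
\begin{itemize}
\item[(H1)] $a^{jk}$ is a smooth real symmetric tensor;
\item[(H2)] its rank is at least $m$ at every point, where $1\le m\le n$;
\item[(H3)] $P$ is essentially self-adjoint on $C^\infty(M)$ in $L^2(M,d\mu)$.
\end{itemize}
When (H3) holds, we also consider the energy estimate
\begin{equation}\tag{E$_s$}
\sup_{|t|\le1}\norm{e^{-itP}}_{H^s\to H^s}<\infty .
\end{equation}
It holds for all $s$ if $P$ commutes with a Riemannian Laplacian. We call $(p,q)$ \emph{$\frac m2$-admissible} if $2\le p,q<\infty$ and $\frac2p+\frac mq=\frac m2$.

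\begin{theorem}\label{thmA}
Let $1\le m\le n$, assume \emph{(H1)} and \emph{(H2)}, and let $(p,q)$ be $\frac m2$-admissible. Every distributional solution $u\in C([0,1];L^2)$ of \eqref{eq} satisfies
\begin{equation}\label{apriori}
\norm{u}_{L^p([0,1];L^q)}\le C\norm{u}_{L^\infty([0,1];H^{\gamma/p})}.
\end{equation}
In particular, \eqref{str} holds if \emph{(H3)} and \emph{(E$_s$)} hold for the single value $s=\gamma/p$.
\end{theorem}

By a \emph{Lorentzian torus} we mean a closed, oriented and time-oriented Lorentzian surface. Every closed Lorentzian surface is finitely covered by one. On such a torus $a(x,\xi)=\langle\xi,Z_1\rangle\langle\xi,Z_2\rangle$ for two pointwise independent vector fields $Z_1,Z_2$. Their orbits form the two \emph{null foliations}.

A null foliation is called \emph{rational} if it has a closed leaf. Otherwise it has a closed transversal meeting every leaf, and the return map has an irrational rotation number. We then call the foliation \emph{Liouville} or \emph{Diophantine} according as this number is a Liouville number or not. This does not depend on the transversal. We say that $a$ is \emph{conformally flat} if $M$ can be identified with some $\R^2/\Gamma$ in such a way that $a=\xi\eta/w(x,y)$, with $w$ smooth and positive.

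\begin{theorem}\label{thmB}
Let $(M,a)$ be a Lorentzian torus and $d\mu$ any smooth positive density. Assume one of the following:
\begin{itemize}
\item[(a)] $a$ is conformally flat;
\item[(b)] both null foliations are Diophantine;
\item[(c)] \emph{(H3)} holds and neither null foliation is Liouville.
\end{itemize}
Then \emph{(H3)} holds, \emph{(E$_s$)} holds for all $s\in\R$, and
\begin{equation}\label{str2}
\norm{e^{-itP}u_0}_{L^p([0,1];L^q)}\le C\norm{u_0}_{H^{1/p}},\qquad \tfrac1p+\tfrac1q=\tfrac12,\quad p>2.
\end{equation}
\end{theorem}

Theorem \ref{thm0} is case (a) after a linear change of variables. To describe what happens outside these theorems, consider on $\T^2=\R^2/\Z^2$, with Lebesgue measure, the operators
$$
P_b=D_1D_2+D_1\,b\,D_1,\qquad b\in C^\infty(\T^2;\R).
$$
Their null fields are $\partial_1$ and $\partial_2+b\,\partial_1$. Let $\alpha(b)\in\R$ be the rotation number of $dx_1/dx_2=b$. We say that \emph{all Strichartz estimates fail} if there are no $q>2$, $s\in\R$ and $C$ such that $\norm{e^{-itP}u_0}_{L^1([0,1];L^q)}\le C\norm{u_0}_{H^s}$ for all smooth $u_0$.

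\begin{theorem}\label{thmC}
\emph{(i)} For every Liouville number $\alpha$ there is $b$ with $\alpha(b)=\alpha$ such that $P_b$ satisfies \emph{(H3)} and all Strichartz estimates fail.

\emph{(ii)} For $3\le m\le n$ there is a real analytic $P$ of constant rank $m$ on the $n$-torus such that \emph{(H1)--(H3)} hold and all Strichartz estimates fail.

\emph{(iii)} For $1\le m\le n$ and $n\ge2$ there is $P$ satisfying \emph{(H1)--(H3)} and \emph{(E$_s$)} for all $s$, for which the exponent $\gamma/p$ in \eqref{str} cannot be lowered for any $\frac m2$-admissible pair. One can prescribe any indefinite signature of rank $m$. If $m<n$, one can also take $a\ge0$.
\end{theorem}

\begin{corollary}
Let $\alpha\in\R$. The estimates \eqref{str2} hold for every essentially self-adjoint $P_b$ with $\alpha(b)=\alpha$ if and only if $\alpha$ is not a Liouville number.
\end{corollary}

\begin{proof}
The foliation by orbits of $\partial_1$ is rational. The other null foliation is Liouville exactly when $\alpha$ is a Liouville number. Apply Theorem \ref{thmB}(c) and Theorem \ref{thmC}(i).
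\end{proof}

\begin{remark}
Theorem \ref{thmC}(ii) contradicts Theorem 2.1 and Lemma 3.3 of \cite{MT} as stated in the arXiv version. In the proof of that lemma, the commutator $B$ has a purely imaginary principal symbol of order one, so $B-B^*$ need not be bounded. Under the energy estimate, Theorem \ref{thmA} recovers the theorem of \cite{MT}, removes the commutation hypothesis for $m=2$, and adds $m=1$.
\end{remark}

\begin{remark}
We do not classify the individual metrics with a Liouville null foliation that satisfy \eqref{str2}. Those that are conformally flat do, by Theorem \ref{thmB}(a). Nor do we have a geometric characterization of (E$_s$) for $n\ge3$.
\end{remark}

\section{Proof of Theorem \ref{thmA}}\label{sec3}
Let $\Delta_0$ be the Laplacian of a Riemannian metric with volume density $d\mu$. For $\psi\in C_0^\infty(0,\infty)$ put $\psi_h=\psi(-h^2\Delta_0)$. By \cite{BGT}, $\psi_h$ is a semiclassical pseudodifferential operator, and for a dyadic partition of unity $\varphi$ and $2\le q<\infty$,
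\begin{equation}\label{LP}
\norm{v}_{L^q}\le C\norm{v}_{L^2}+C\Big(\sum_{h=2^{-j}\le1}\norm{\varphi_hv}_{L^q}^2\Big)^{1/2}.
\end{equation}
Choose $\psi,\theta\in C_0^\infty(0,\infty)$ real, with $\psi=1$ near $\supp\varphi$ and $\theta=1$ near $\supp\psi$.

The following lemma is a variant of the short time estimates in \cite{BGT,Salort,MT}. It does not use the global propagator.

\begin{lemma}\label{short}
There is $c>0$ such that, for every interval $J\subset[0,1]$ with $|J|\le ch$ and every $N$,
$$
\norm{\varphi_hu}_{L^p(J;L^q)}\le Ch^{\frac{1-\gamma}p}\inf_{t_0\in J}\norm{\psi_hu(t_0)}_{L^2}+C_Nh^N\norm{u}_{L^\infty L^2}.
$$
\end{lemma}

\begin{proof}
The operator $Q_h=\theta_hP\theta_h$ is bounded and self-adjoint. The operator $h^2Q_h$ is pseudodifferential, with a compactly supported real principal symbol that equals $a$ near the microsupport of $\psi_h$. We have
$$
(i\partial_t-Q_h)\psi_hu=G_hu,\qquad G_h=[\psi_h,P]+O(h^\infty).
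$$
The microsupports of $G_h$ and $\varphi_h$ are disjoint. Egorov's theorem \cite[Chapter 11]{Zworski} therefore gives $\varphi_he^{-itQ_h}G_h=O_{L^2\to L^q}(h^\infty)$ for $|t|\le ch$, if $c$ is small. By Duhamel's formula, for $t,t_0\in J$,
$$
\varphi_hu(t)=\varphi_he^{-i(t-t_0)Q_h}\psi_hu(t_0)+O_{L^q}(h^\infty)\norm{u}_{L^\infty L^2}.
$$

Let $\tau=t/h$ with $|\tau|\le c$. Up to $O(h^\infty)$, the kernel of $\varphi_he^{-itQ_h}\varphi_h$ is locally a WKB integral
$$
h^{-n}\int e^{i(\Phi(\tau,x,\xi)-y\cdot\xi)/h}A(\tau,x,y,\xi;h)\,d\xi,\qquad \Phi=x\cdot\xi-\tau a(x,\xi)+O(\tau^2),
$$
with a smooth, bounded, compactly supported amplitude \cite[Chapter 10]{Zworski}. By (H2), $a^{jk}$ has locally an invertible principal submatrix of order at least $m$. Stationary phase in the corresponding variables bounds the kernel by
$$
Ch^{-n}(h/|\tau|)^{m/2}=Ch^{m-n}|t|^{-m/2}.
$$
The Keel--Tao theorem \cite{KT} now gives the $L^2\to L^p(J;L^q)$ bound $Ch^{(m-n)(\frac12-\frac1q)}=Ch^{(1-\gamma)/p}$ for $\varphi_he^{-i(t-t_0)Q_h}$.
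\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $s=\gamma/p$, and assume $0<\mathcal A:=\norm{u}_{L^\infty H^s}<\infty$. For each dyadic $h$, divide $[0,1]$ into intervals $J$ of length between $ch/2$ and $ch$. For $t\in J$ put
$$
c_h(t)=h^{-s}\inf_{t_0\in J}\norm{\psi_hu(t_0)}_{L^2}+h\mathcal A,\qquad
f_h(t)=\norm{\varphi_hu(t)}_{L^q}/c_h(t).
$$
Because we took an infimum, $\sum_hc_h(t)^2\le C\mathcal A^2$ for almost every $t$. The function $c_h$ is constant on each $J$, and Lemma \ref{short} gives $\int_Jf_h^p\,dt\le C|J|$. By H\"older's inequality in $h$,
\begin{align*}
\int_0^1\Big(\sum_hf_h^2c_h^2\Big)^{p/2}dt
&\le\int_0^1\Big(\sum_hc_h^2\Big)^{p/2-1}\sum_hf_h^pc_h^2\,dt\\
&\le C\mathcal A^{p-2}\sum_h\int_0^1c_h^2\,dt\le C\mathcal A^p.
\end{align*}
Together with \eqref{LP}, this proves \eqref{apriori}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec4}
Let $d\mu_a$ be the volume density of the metric. Multiplication by $(d\mu/d\mu_a)^{1/2}$ conjugates $P$ to the operator associated with $d\mu_a$, plus a smooth real potential. Such a potential does not affect (H3). By the Dyson series, it does not affect the validity of (E$_s$) for all $s$ either. We may thus assume $d\mu=d\mu_a$. By Theorem \ref{thmA}, it is enough to prove (H3) and (E$_s$).

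\subsection{Reduction to the conformally flat case}
Carri\`ere and Rozoy \cite{CR} related geodesic completeness to the linearizability of the null foliations. Colin de Verdi\`ere and Le Bihan \cite{CL} showed that (H3) fails if the holonomy of a closed null leaf is not tangent to the identity to infinite order. We need the following version of their result.

\begin{lemma}\label{closed}
If \emph{(H3)} holds and a null foliation has a closed leaf, then all its leaves are closed.
\end{lemma}

\begin{proof}
The number $d\mu_a(Z_1,Z_2)$ is constant. Hence $(Z_1\phi\,Z_2\phi'-Z_2\phi\,Z_1\phi')\,d\mu_a$ is a constant multiple of $d\phi\wedge d\phi'$ and has integral zero. It follows that $P=Z_2^*Z_1$.

Suppose that $Z_1$ has both a closed and a non-closed orbit. Cut $M$ along the closed one. By the Poincar\'e--Bendixson theorem, the non-closed orbit spirals in forward time onto a closed orbit. On a short one-sided transversal $[0,s_0]$ to the latter, the return map satisfies $R(s)<s$ for $s>0$. Let $I$ be an open interval with closure in $(R(s_0),s_0)$. Forward orbits from $I$ never return to $I$. So the flow of $Z_1$ gives injective coordinates $(s,r)\in I\times[0,\infty)$ on a band, and in them $Z_1=\partial_r$.

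Let $u=e^{is}f(s)\chi(r)$ on the band and $u=0$ elsewhere. Here $0\ne f\in C_0^\infty(I)$ is real, and $\chi$ is real and smooth, with $\chi=0$ near $0$ and $\chi=1$ for $r\ge1/2$. The function $u$ is bounded and is smooth along every orbit. Thus, as a distribution, $Z_1u=e^{is}f\chi'$, which is smooth and compactly supported in $I\times(0,1)$. So $Pu\in L^2$, and $u$ lies in the domain of the adjoint of $P|_{C^\infty}$.

Write $Z_2=c_1\partial_s+c_2\partial_r$. Then $d\mu_a$ is a constant multiple of $|c_1|^{-1}ds\,dr$, and for some $c\ne0$
$$
\operatorname{Im}\langle Pu,u\rangle=\operatorname{Im}\int Z_1u\,\overline{Z_2u}\,d\mu_a=c\int f^2ds\int\chi\chi'\,dr\ne0.
$$
The adjoint is therefore not symmetric, which contradicts (H3).
\end{proof}

Assume (b) or (c). A null foliation all of whose leaves are closed is a fibration over a circle. It is therefore defined by a smooth closed $1$-form without zeros. The same holds for a Diophantine foliation, by the theorem of Herman and Yoccoz \cite{Herman,Yoccoz}: a smooth circle diffeomorphism whose rotation number is irrational and not Liouville is smoothly conjugate to a rotation.

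We thus obtain two closed, pointwise independent forms $dx$ and $dy$. The dual vector fields commute and identify $M$ with some $\R^2/\Gamma$. After changing the sign of $y$ if necessary, $a=\xi\eta/w$ with $w>0$. So (a) holds in all cases, and from now on
$$
M=\R^2/\Gamma,\qquad P=w^{-1}D_xD_y\quad\text{on }L^2(M,w\,dx\,dy).
$$
Then (H3) holds, as observed in \cite{CL}. Indeed, suppose $v\in L^2$ and $D_xD_yv=\pm iwv$. By Fourier series $\langle D_xD_yv,v\rangle_{L^2(dxdy)}$ is real, so $v=0$.

We write $z=(x,y)$ and $w=\sum_{k\in\Gamma^*}\hat w_ke^{ik\cdot z}$. Let $w_1(x)$ and $w_2(y)$ be the means of $w$ along the vertical and the horizontal lines. Replace $x$ by $\hat w_0^{-1}\int_0^xw_1$, which differs from $x$ by a $\Gamma$-periodic function. This preserves the form of $P$, makes $w_1$ constant, and does not change $w_2$. Do the same in $y$, and then dilate $x$. We may thus assume
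\begin{equation}\label{normal}
\hat w_0=1,\qquad \hat w_k=0\quad\text{if }k\ne0\text{ and }k_1k_2=0.
\end{equation}

\subsection{Invariant tori near the light cone}
On the level set $a=\ep$ we can use $y$ as time. The geodesic flow in $\xi>0$ is then generated by the divergence-free vector field
$$
\W_\ep=\partial_y+\ep\big(w\xi^{-2}\partial_x+w_x\xi^{-1}\partial_\xi\big).
$$
Put $H=-w/\xi$ and $F=(H_\xi,-H_x)=(w\xi^{-2},w_x\xi^{-1})$. We consider maps $K=(X,\Xi)$, where $X-x$ and $\Xi$ are real functions on $M$. We write $F(K)$ for $F(X(z),y,\Xi(z))$, and $\norm{\cdot}_r$ for the norm of $H^r(M)$.

The next lemma is a form of Moser's small twist theorem \cite{Moser}, in the averaged setting of Ortega \cite{Ortega}. We need bounds that are uniform in $\ep$, so we give a proof. It follows the parametrization method \cite{LGJV}.

\begin{lemma}\label{KAM}
There is $\ep_0>0$ with the following property. For $0<|\ep|\le\ep_0$ there are $\nu\in[1,2]$ and $K=(X,\Xi)$ such that, with $\D=\ep^{-1}\partial_y+\nu\partial_x$,
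$$
\D K=F(K),\qquad X_x\ge\tfrac12,\qquad \tfrac23\le\Xi\le\tfrac32.
$$
The functions $X-x$ and $\Xi$ are bounded in $C^\infty(M)$, and
\begin{equation}\label{dioph}
\norm{\D^{-1}f}_r\le C\norm{f}_{r+2}\quad\text{for $f$ of mean zero},
\end{equation}
both uniformly in $\ep$.
\end{lemma}

\begin{proof}
All constants below are independent of $\ep$.

\emph{Step 1: the frequency.} Let $|\ep|\le1$, $k\in\Gamma^*\setminus0$, and let $c>0$ be small. Suppose $|\ep^{-1}k_2+\nu k_1|<c|k|^{-2}$ for some $\nu\in[1,2]$. Then $|k_1|\ge|k|/6$, so the set of such $\nu$ has measure at most $12c|k|^{-3}$. For $c$ small these measures sum to less than $1$. We fix $\nu$ outside all these sets, which gives \eqref{dioph}.

\emph{Step 2: a first approximation.} Write $\kappa=K-(x,\nu^{-1/2})$ and $e=\D K-F(K)$. Start from
$$
\kappa_0=\big(\nu\,\D^{-1}(w-1),\ \nu^{1/2}\D^{-1}w_x\big),
$$
for which $\D K_0=F(x,y,\nu^{-1/2})$. By \eqref{normal}, only modes with $k_2\ne0$ occur in $\kappa_0$. On each such mode $\D^{-1}$ tends to zero with $\ep$. By \eqref{dioph} and dominated convergence, $\kappa_0\to0$ in $C^\infty$ as $\ep\to0$. Hence also $e_0\to0$ in $C^\infty$.

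\emph{Step 3: the linearized equation.} Assume $\norm\kappa_9\le c_0$, with $c_0$ small, and $\norm e_9\le1$. Let $A$ be the Jacobian matrix of $F$ in $(x,\xi)$, evaluated at $K$. Set
$$
\nn=(0,1/X_x),\qquad T=H_{\xi\xi}(K)/X_x^2 .
$$
Then $T$ is negative and bounded away from zero. Differentiating the definition of $e=(e_1,e_2)$ in $x$ gives
\begin{equation}\label{frame}
(\D-A)K_x=e_x,\qquad(\D-A)\nn=-TK_x-X_x^{-1}(\partial_xe_1)\,\nn.
\end{equation}
Decompose $e=e^\parallel K_x+e^\perp\nn$. Then $e^\parallel=e_1/X_x$, and
$$
e^\perp=X_xe_2-\Xi_xe_1=\D(X_x\Xi)-\partial_x(\Xi\,\D X)+\partial_x[H(K)]
$$
has mean zero. We can therefore solve
$$
\D\sigma_2=-e^\perp,\qquad\D\sigma_1=T\sigma_2-e^\parallel.
$$
The mean of $\sigma_2$ is chosen so that the second right hand side has mean zero, and $\sigma_1$ has mean zero. By \eqref{frame}, $Y=\sigma_1K_x+\sigma_2\nn$ satisfies
\begin{equation}\label{lin}
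(\D-A)Y=-e+\varrho,\qquad\varrho=\sigma_1e_x-\sigma_2X_x^{-1}(\partial_xe_1)\,\nn.
\end{equation}
From \eqref{dioph} and the tame estimates for products and compositions we get, for $r\ge2$,
$$
\norm{\sigma_1}_r+\norm{\sigma_2}_r+\norm Y_r\le C_r\big(\norm e_{r+4}+\norm\kappa_{r+5}\norm e_9\big).
$$
Put $\eta=\norm e_9$ and $\Theta_R=1+\norm\kappa_R+\norm e_R$, for $R\ge14$. It follows that
$$
\norm Y_4\le C\eta,\qquad\norm\varrho_2\le C\eta^2,\qquad
\norm Y_{R-5}+\norm{AY}_{R-5}+\norm\varrho_{R-5}\le C_R\Theta_R.
$$

\emph{Step 4: iteration.} Let $S$ be the projection onto the modes $|k|\le N$, and let $K^+=K+SY$. Since $S$ commutes with $\D$, \eqref{lin} shows that the new error is
\begin{align*}
e^+&=e+S(AY-e+\varrho)-\big(F(K^+)-F(K)\big)\\
&=(1-S)(e-AY)+A(1-S)Y+S\varrho-Q,
\end{align*}
where $Q=F(K^+)-F(K)-ASY$. The large operator $\D$ no longer appears. We have $\norm{SY}_9\le CN^5\eta$. As long as this quantity is small, $\norm Q_9\le CN^{10}\eta^2$, and the two expressions for $e^+$ give
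$$
\Theta_R^+\le C_RN^5\Theta_R,\qquad\eta^+\le C_R\big(N^{10}\eta^2+N^{14-R}\Theta_R\big).
$$
Iterate with $N_{j+1}=N_j^{3/2}$, where $N_0$ is a large constant. With $R=60$, these inequalities propagate the bounds
$$
\Theta_{60,j}\le N_j^{12},\qquad\eta_j\le N_j^{-22},\qquad\norm{K_{j+1}-K_j}_9\le CN_j^{-17}.
$$
By Step 2 the first two hold for $j=0$ if $\ep_0$ is small. The third keeps $\norm{\kappa_j}_9\le c_0$.

For every $R$, the recursion for $\Theta_R$ gives $\Theta_{R,j}\le C'_RN_j^{12}$. Hence $\norm{K_{j+1}-K_j}_R\le C''_RN_j^{18}$. Interpolating with the bound in $H^9$, we see that $\sum_j\norm{K_{j+1}-K_j}_r$ converges for every $r$, uniformly in $\ep$. The limit has the stated properties.
\end{proof}

We now build an almost invariant cutoff between two such tori. Normal forms near KAM tori are the classical tool for constructing quasimodes; see \cite{Lazutkin}.

\begin{lemma}\label{barrier}
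There is $\delta_0>0$ such that, for $0<|\ep|\le\ep_0/16$ and $0<\delta\le\delta_0$, there is $\beta\in C^\infty(M\times\R)$ supported in $\frac18\le\xi\le8$ and equal to $1$ for $\frac12\le\xi\le2$, with
$$
|\partial^\alpha\beta|\le C_\alpha\delta^{-|\alpha|}\quad\text{for all }\alpha,\qquad
|\partial^\alpha\W_\ep\beta|\le C\delta^{30}\quad\text{for }|\alpha|\le3.
$$
The constants do not depend on $\ep$ or $\delta$.
\end{lemma}

\begin{proof}
Let $0<|\ep|\le\ep_0$ and let $K$ be given by Lemma \ref{KAM}. The map
$$
\Psi(z,I)=\big(X(z),\,y,\,\Xi(z)+I/X_x(z)\big)
$$
is a volume preserving diffeomorphism of $M\times\R$. We work in $|I|\le I_0$, with $I_0$ small. The notation $O(I^k)$ means $I^k$ times a function that is bounded in $C^\infty$ uniformly in $\ep$.

The difference $\ep^{-1}\W_\ep-\Psi_*\D$ has no $y$ component. By \eqref{frame} with $e=0$, its $(x,\xi)$ component is
$$
F(K+I\nn)-F(K)-I\,\D\nn=ITK_x+O(I^2).
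$$
So in the coordinates $(z,I)$ the field $\ep^{-1}\W_\ep$ becomes
$$
\V=\D+O(I)\partial_x+O(I^2)\partial_I,
$$
and it is divergence-free.

We claim that for each $k\ge2$ there is $J=I+O(I^2)$ with $\V J=O(I^k)$. For $k=2$ take $J=I$. Suppose $\V J=g(z)I^k+O(I^{k+1})$, and let $\bar g$ be the mean of $g$. Adding $\D^{-1}(\bar g-g)I^k$ to $J$ gives $\V J=\bar gI^k+O(I^{k+1})$, with uniform bounds by \eqref{dioph}. For $\chi\in C_0^\infty(\R)$ and $\delta\to0$,
$$
0=\int\V\big[\chi(J/\delta)\big]\,dz\,dI=\delta^k\,\bar g\,|M|\int\chi'(r)r^k\,dr+O(\delta^{k+1}).
$$
Hence $\bar g=0$, which proves the claim.

Take $k=34$, and decrease $I_0$ so that $\partial_IJ\ge\frac12$. Let $\chi$ now be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For small $\delta$, the function $\chi(J/\delta)$ extends to a function $\beta_\ep(z,\xi)$ that equals $0$ for $\xi\le\frac12$ and $1$ for $\xi\ge2$. It satisfies both required estimates, since $|I|\le2\delta$ on the support of its gradient.

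Finally, the substitution $\xi=c\xi'$ turns $\W_\ep$ into $\W_{\ep/c^2}$. So we can take $\beta(z,\xi)=\beta_{16\ep}(z,4\xi)-\beta_{\ep/16}(z,\xi/4)$.
\end{proof}

\subsection{Quantization of the barrier}
In the rest of this section $\norm\cdot$ is the norm of $L^2(dx\,dy)$. For $\zeta=E+i\tau$ put $L_\zeta=D_xD_y-\zeta w=w(P-\zeta)$. Taking the imaginary part of $\langle L_\zeta v,v\rangle$ gives
\begin{equation}\label{coer}
|\tau|\,\norm v\le C\norm{L_\zeta v}
\end{equation}
for $v$ in the domain of $P$. Define the Fourier projections
$$
\Pi_\Lambda=\mathbf 1_{[2/3,3/2]}(D_x/\Lambda),\qquad\Pi'_\Lambda=\mathbf 1_{[1/10,10]}(D_x/\Lambda).
$$

\begin{lemma}\label{quantum}
Let $\Lambda$ be large, $0<|E|\le\ep_0\Lambda^2/16$ and $|\tau|\le1$. For $v$ in the domain of $P$ and every $N$,
$$
|\tau|\,\norm{\Pi_\Lambda v}\le C\Lambda\norm{\Pi'_\Lambda L_\zeta v}+C\Lambda^{-1/2}\norm{\Pi'_\Lambda v}+C_N\Lambda^{-N}\norm v.
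$$
\end{lemma}

\begin{proof}
We may assume that $v$ is a trigonometric polynomial. Put $h=1/\Lambda$, $\ep=Eh^2$ and $\delta=h^{1/20}$, and take $\beta$ from Lemma \ref{barrier}.

Remove from $w$ and $\beta$ all Fourier modes in $z$ with $|l|>h^{-1/2}$. This changes them by $O(h^\infty)$ in every $C^r$ norm. It preserves the bounds of Lemma \ref{barrier}, as well as the support in $\xi$ and the identity $\beta=1$ for $\frac12\le\xi\le2$. It changes $L_\zeta$ by an operator of norm $O(h^\infty)$, which is absorbed by the last term of the estimate. We keep the same notation for the truncated objects.

For a symbol $f(z,\xi)=\sum_l\hat f_l(\xi)e^{il\cdot z}$ we use the Weyl quantization
$$
\Op(f)e^{ik\cdot z}=\sum_l\hat f_l\big(hk_1+hl_1/2\big)e^{i(k+l)\cdot z}.
$$
By Schur's test,
$$
\norm{\Op(f)}\le\sum_l\sup|\hat f_l|\le C\max_{|\alpha|\le3}\sup|\partial_z^\alpha f|.
$$
Let $B=\Op(\beta)$. Because of the truncation, $B$, $wB$ and $Bw$ only connect modes with $hk_1\in[\frac1{10},10]$. So the powers of $D_x$ used below are well defined.

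The operators $B_\pm=D_x^{\pm1/2}BD_x^{\mp1/2}$ satisfy
$$
\Pi_\Lambda B_-=\Pi_\Lambda,\qquad B_+=B_+\Pi'_\Lambda,\qquad\norm{B_\pm}\le C\delta^{-3}\le C\Lambda,
$$
and
\begin{equation}\label{intertwine}
L_\zeta B_--B_+L_\zeta=D_x^{1/2}\big[D_y-\zeta D_x^{-1/2}wD_x^{-1/2},\,B\big]D_x^{1/2}.
\end{equation}
On the modes involved, $D_x^{-1/2}wD_x^{-1/2}=h\Op(g)$ with $\hat g_l(\xi)=\hat w_l\,(\xi^2-h^2l_1^2/4)^{-1/2}$. The $j$-th Fourier coefficient of the symbol of $[\Op(g),B]$ is exactly
$$
\sum_{l+l'=j}\Big[\hat g_l\big(\xi+\tfrac{hl_1'}2\big)\hat\beta_{l'}\big(\xi-\tfrac{hl_1}2\big)-\hat g_l\big(\xi-\tfrac{hl_1'}2\big)\hat\beta_{l'}\big(\xi+\tfrac{hl_1}2\big)\Big].
$$
With $\hat w_l$ and $\hat\beta_{l'}$ held fixed, each bracket is an odd function of $h$. It thus equals its linear part in $h$ up to
$$
O\big(h^3\langle l\rangle^3\langle l'\rangle^3|\hat w_l|\,\norm{\hat\beta_{l'}}_{C^3}\big).
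$$
These remainders sum to $O(h^3\delta^{-9})$. Hence, in operator norm,
$$
[\Op(g),B]=ih\Op\big(w\xi^{-2}\beta_x+w_x\xi^{-1}\beta_\xi\big)+O(h^3\delta^{-9}).
$$
We also have $[D_y,B]=-i\Op(\beta_y)$ and $\zeta h^2=\ep+O(h^2)$. The commutator in \eqref{intertwine} is therefore
$$
-i\Op(\W_\ep\beta)+O(h^2\delta^{-9})=O(\delta^{30}+h^2\delta^{-9})=O(h^{3/2}).
$$
So $\norm{(L_\zeta B_--B_+L_\zeta)v}\le Ch^{1/2}\norm{\Pi'_\Lambda v}$. Applying \eqref{coer} to $B_-v$ finishes the proof.
\end{proof}

\subsection{The energy estimate}
Let $f$ have Fourier support in $|k|\le\lambda$, where $\lambda\ge1$. Let $v=(P-\zeta)^{-1}f$, with $E\ne0$ and $0<|\tau|\le1$. Then $L_\zeta v=wf$ and $\norm v\le C|\tau|^{-1}\norm f$. Since $w$ is smooth, $\norm{\Pi'_\Lambda wf}\le C_N\Lambda^{-N}\norm f$ for $\Lambda\ge20\lambda$. For $\Lambda\ge C\max(\lambda,|E|^{1/2})$, Lemma \ref{quantum} then gives
$$
\norm{\Pi_\Lambda v}\le C|\tau|^{-1}\Lambda^{-1/2}\sum_{|j|\le3}\norm{\Pi_{2^j\Lambda}v}+C_N|\tau|^{-2}\Lambda^{-N}\norm f.
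$$
Iterating $N$ times, we obtain a constant $A_N\ge1$ such that
\begin{equation}\label{res}
\norm{\Pi_\Lambda(P-\zeta)^{-1}f}\le C_N|\tau|^{-N-1}\Lambda^{-N/2}\norm f\quad\text{if }\Lambda\ge A_N\max(\lambda,|E|^{1/2}).
\end{equation}

Fix $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$. For $\Lambda\ge A_N\lambda$ and $|t|\le1$, put
$$
\Lambda'=\Lambda/A_N,\qquad G(E)=e^{-itE}\chi(E/\Lambda'^2).
$$
The derivatives of $G$ are bounded uniformly in $t$ and $\Lambda$. So $G$ has an almost analytic extension $\tilde G$ supported in $\{|E|\le\Lambda'^2,\ |\tau|\le1\}$, with $|\bar\partial\tilde G|\le C_N|\tau|^{N+1}$. The Helffer--Sj\"ostrand formula and \eqref{res} give
$$
\norm{\Pi_\Lambda G(P)f}\le C_N\Lambda^{2-N/2}\norm f.
$$
On the other hand, by the spectral theorem,
$$
\norm{(e^{-itP}-G(P))f}\le C_N\Lambda'^{-2N}\norm{P^Nf}\le C_N(\lambda/\Lambda)^{2N}\norm f.
$$
Complex conjugation gives the same bounds for $-D_x$ in place of $D_x$. Since \eqref{normal} is symmetric in $x$ and $y$, they also hold for $\pm D_y$.

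Let $S_\lambda$, for $\lambda=1,2,4,\dots$, be the dyadic Fourier projections on $M$. We have shown that
$$
\norm{S_\Lambda e^{-itP}S_\lambda}_{L^2\to L^2}\le C_N\min\big(1,(\lambda/\Lambda)^N\big),\qquad|t|\le1,
$$
for every $N$. Schur's test gives (E$_s$) for $s>0$, and duality gives it for $s<0$. Theorem \ref{thmB} is proved.\qed

\section{Optimality}\label{sec5}
This section proves Theorem \ref{thmC}. We repeatedly use the following consequence of H\"older's inequality:
\begin{equation}\label{holder}
\norm v_{L^q}\ge|S|^{-(\frac12-\frac1q)}\norm v_{L^2(S)}\qquad\text{for }S\subset M.
\end{equation}

\subsection{Liouville rotation numbers}
We use Baire's theorem in the closure of a conjugacy class, in the manner of Anosov--Katok \cite{AK} and Herman \cite{Herman}.

\begin{proof}[Proof of Theorem \ref{thmC}(i)]
Let $\mathcal C$ be the set of $b$ for which some diffeomorphism
$$
(\theta,y)=(x_1+\text{periodic function},\ x_2)
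$$
of $\T^2$ transforms $\partial_2+b\,\partial_1$ into $\partial_y+\alpha\partial_\theta$. Its closure $\overline{\mathcal C}$ in $C^\infty(\T^2)$ is a Baire space. By continuity of the rotation number, $\alpha(b)=\alpha$ on $\overline{\mathcal C}$.

Condition (H3) says that $(P_b\pm i)C^\infty$ is dense in $L^2$. This is a countable intersection of open conditions on $b$. It holds on $\mathcal C$ by Theorem \ref{thmB}(a), so it holds on a residual subset of $\overline{\mathcal C}$.

For $j\ge1$, let $\mathcal G_j$ be the set of $b$ for which there are $u\in C^\infty([0,1]\times\T^2)$ and $S\subset\T^2$ with
$$
\norm{u(0)}_{L^2}=1,\qquad\norm{(i\partial_t-P_b)u}_{L^1L^2}<\tfrac14,\qquad|S|^{1/j}\norm{u(0)}_{H^j}<\tfrac1j,
$$
and $\supp u(t)\subset S$ for $t\ge\frac12$. This set is open.

Suppose $b\in\mathcal G_j$ satisfies (H3). Duhamel's formula gives $\norm{e^{-itP_b}u(0)}_{L^2(S)}\ge\frac12$ for $\frac12\le t\le1$. If $\frac12-\frac1q\ge\frac1j$, then \eqref{holder} yields
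$$
\norm{e^{-itP_b}u(0)}_{L^1L^q}\ge\tfrac j4\norm{u(0)}_{H^j}.
$$
It therefore suffices to show that every $b\in\mathcal C$ can be approximated in $C^k$, for every $k\ge1$, by elements of $\mathcal C\cap\mathcal G_j$.

Fix $b$, $j$ and $k$. The constants below may depend on them, but not on the integer $L$. Put
$$
A_0=4k+6,\qquad A_1=2j^2(5k+8),\qquad A_2=2(A_0+A_1+k+2).
$$
Since $\alpha$ is a Liouville number, there are irreducible fractions $r/L$, with $L$ arbitrarily large, such that $\omega=\alpha-r/L$ satisfies $0<|\omega|\le L^{-A_2}$. Let $\varsigma$ be the sign of $\omega$.

Use the coordinates $x=\theta-ry/L$ and $y$. Functions of $x$ with period $1/L$ are then functions on $\T^2$, and the strip $(0,1/L)\times\R/L\Z$ embeds in $\T^2$. With $w=1/\partial_1\theta$ we have $dx_1dx_2=w\,dx\,dy$. For any $1/L$-periodic function $v(x)$,
$$
P_{b'}=w^{-1}(D_xD_y+D_xvD_x),\qquad\text{where }b'=b+w\,(v-\omega).
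$$

\emph{The perturbation.} Let $\phi$ be smooth, $1$-periodic, positive off $\Z$, and equal to $x^2$ near $0$. Take
$$
v=\varsigma\big(cL^{-2}\phi(Lx)+\mu\big),\qquad c=L^{-k}.
$$
The mean of $1/|v|$ tends to infinity as $\mu\to0$, and it is at most $1/\mu$. So we can choose $\mu\in(0,|\omega|]$ such that $1/v$ has mean $1/\omega$. Replacing $x$ by $\omega\int_0^xdx/v$ then shows that $b'\in\mathcal C$. Moreover $\norm{b'-b}_{C^k}\le CL^{-2}$.

\emph{The approximate solution.} Let $w_0$ be the mean of $w(0,\cdot)$, and let
$$
W(y)=\int_0^y\big(w(0,y')-w_0\big)\,dy'.
$$
This function is $L$-periodic and $O(L)$. Put $c'=c/w_0$ and $\lambda=A_1\log L/(2c')$, so that $1\le\lambda\le L^{k+1}$ for large $L$. Fix $0\ne\chi\in C_0^\infty(0,1)$. With $s=-\log x$, define
$$
g=e^{i\varsigma(\lambda s-c'(\lambda^2+1/4)t)}\chi\big(s-(A_0+A_1t)\log L\big),
$$
$$
G=L^{-1/2}\lambda^{-1}x^{1/2}g,\qquad U=\partial_xG,\qquad u=U-iW\partial_tG.
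$$
On the support of $u(t)$ we have $x\approx L^{-A_0-A_1t}$, and hence $v=\varsigma(cx^2+\mu)$.

The map $f\mapsto x^{-1/2}f(s)$ is unitary from $L^2(ds)$ to $L^2(dx)$, and it intertwines $D_s^2+\frac14$ with $D_xx^2D_x$. We have $U=L^{-1/2}x^{-1/2}\lambda^{-1}(\frac12-\partial_s)g$, so $\norm{U(t)}_{L^2}\approx1$. In the estimates that follow, each $\partial_t$ costs at most $C\lambda^2$ and each $x\partial_x$ costs at most $C\lambda$. In particular $\norm{u-U}_{L^2}\le CL^{1-A_0}\lambda^2$.

Since $D_xD_yu=i(w(0,y)-w_0)\partial_tU$, we find
\begin{align*}
w(i\partial_t-P_{b'})u={}&(iw_0\partial_t-\varsigma cD_xx^2D_x)U+i\big(w-w(0,y)\big)\partial_tU\\
&+(iw\partial_t-\varsigma cD_xx^2D_x)(u-U)-\varsigma\mu D_x^2u.
\end{align*}
The function $\big(i\partial_t-\varsigma c'(D_s^2+\frac14)\big)g$ equals $\varsigma c'$ times $g$ with $\chi$ replaced by $\chi''$. So the first term is $O(c)$ in $L^2$. The other three terms are, respectively,
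$$
O(L^{-A_0}\lambda^2),\qquad O(L^{1-A_0}\lambda^4),\qquad O(\mu L^{2(A_0+A_1)}\lambda^2).
$$
All four are $O(1/L)$. Finally,
$$
\norm{u(0)}_{H^j}\le C(\lambda L^{A_0})^j\le CL^{j(5k+7)},
$$
and for $t\ge\frac12$ the support of $u(t)$ lies in a fixed strip $S$ with $|S|\le L^{-A_1/2}$. Thus $|S|^{1/j}\norm{u(0)}_{H^j}\le CL^{-j}$. After normalizing $u$, we conclude that $b'\in\mathcal G_j$ for large $L$.
\end{proof}

\subsection{Failure in dimension three and higher}
\begin{proof}[Proof of Theorem \ref{thmC}(ii)]
On $(\R/2\pi\Z)^3$, with coordinates $(x,y_1,y_2)$, let
$$
P=D_xV_1+V_1D_x+V_2^2,
$$
$$
V_1=\cos x\,D_{y_1}+\sin x\,D_{y_2},\qquad V_2=-\sin x\,D_{y_1}+\cos x\,D_{y_2}.
$$
This operator has the form \eqref{eq} with $\rho=1$ and a Lorentzian cometric. On each Fourier mode in $y$ it is a symmetric first order operator on the circle. Such an operator generates a unitary transport group preserving $C^\infty$, so it is essentially self-adjoint. Hence (H3) holds.

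For $u_0=e^{iky_2}$ with $k\ge1$, the solution satisfies
$$
\partial_t|u|^2+\partial_x\big(2k\sin x\,|u|^2\big)=0.
$$
The flow of $\dot x=2k\sin x$ maps $[\frac\pi2,\frac{3\pi}2]$ into $\{|x-\pi|\le2e^{-2kt}\}$. By \eqref{holder},
$$
\norm{u(t)}_{L^q}\ge c\,e^{2kt(\frac12-\frac1q)},\qquad\text{whereas}\quad\norm{u_0}_{H^s}\approx k^s.
$$
So all Strichartz estimates fail. For general $3\le m\le n$, take the product with an $(n-3)$-torus, add the Laplacian in $m-3$ of the new variables, and use the same data.
\end{proof}

\subsection{Optimality of the loss}
Sharpness was known on the square torus \cite{GT,Wang} and on $G\times G$ for a compact Lie group $G$ \cite{MT}. Superposing highest weight spherical harmonics covers the other ranks and signatures.

\begin{proof}[Proof of Theorem \ref{thmC}(iii)]
For an indefinite signature $(m_+,m_-)$ with $m_++m_-=m$, take $n'=n-m$, $d=m-2$ and
$$
M=\Sp^{m_+}_x\times\Sp^{m_-}_y\times\T^{n'},\qquad P=-\Delta_x+\Delta_y,\qquad Z=(x_1+ix_2)(y_1+iy_2).
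$$
For the semidefinite case with $m<n$, take $n'=n-m-1$, $d=m$ and
$$
M=\Sp^{m+1}_x\times\T^{n'},\qquad P=-\Delta_x+(x_1\partial_2-x_2\partial_1)^2,\qquad Z=x_1+ix_2.
$$
In the second case $a\ge0$, and its rank is $m$ where $|Z|=1$ and $m+1$ elsewhere. In both cases $P$ commutes with the Laplacian of $M$, so (H3) and (E$_s$) hold.

We have $PZ^k=\kappa kZ^k$, with $\kappa=m_+-m_-$ in the first case and $\kappa=m$ in the second. Thus $e^{-itP}$ acts as a rotation on
$$
u_0=\sum_{k=N}^{2N}Z^k\sum_{l\in\{0,\dots,N\}^{n'}}e^{2\pi il\cdot\theta},\qquad\theta\in\T^{n'},
$$
and preserves its $L^q$ norm. The functions $Z^k$ are orthogonal, and $\norm{Z^k}_{L^2}^2\approx k^{-d/2}$. Note that $1+\frac d2+n'=n-\frac m2$ in both cases. Hence, for $s\ge0$,
$$
\norm{u_0}_{H^s}\le CN^{s+1+n'-\frac12(n-\frac m2)}.
$$
On the other hand, $|u_0|\ge cN^{1+n'}$ on the set $\{|Z-1|+|\theta|\le c/N\}$, whose measure is comparable to $N^{-(n-m/2)}$. So an estimate $\norm{e^{-itP}u_0}_{L^pL^q}\le C\norm{u_0}_{H^s}$ forces
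$$
s\ge\Big(n-\frac m2\Big)\Big(\frac12-\frac1q\Big)=\frac\gamma p.\qedhere
$$
\end{proof}

\begin{remark}
Let $d\mu=d\mu_a$. The loss in \eqref{str2} is then optimal on every torus covered by Theorem \ref{thmB} that has a closed null leaf. Indeed, in the coordinates of Section \ref{sec4} we may assume that the vertical lines are closed. A bump function $\chi(\lambda x)$ then defines a stationary solution, as in \cite{GT}. Letting $\lambda\to\infty$ forces $s\ge\frac12-\frac1q=\frac1p$.
\end{remark}

\end{document}
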